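\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{\bf\large Minimum error discrimination between generic similarity transformed quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimum error discrimination (MED) is solved in large dimension $d$
for $N$ equiprobable states $U_i\rho U_i^{-1}$ with Haar random
$U_i$, an ensemble which has no symmetry. Let the largest
eigenvalue $a_{max}$ of $\rho$ have multiplicity $r=o(d/\log^3d)$.
First it is shown that the formula $p_{opt}=d\,a_{max}/N$, known for
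irreducible group orbits, has a sharp threshold at $N=2d^2/r^2$: with
probability tending to one it holds exactly above the threshold and
fails below it. Then, under a gap condition on $\rho$, the correction
to the formula below the threshold is determined with its exact
leading constant, and a measurement attaining it is constructed. Pure
and depolarized states, state exclusion and scalable random frames are
obtained as special cases.\\

{\bf Keywords: Minimum error discrimination (MED), similarity
transformed quantum states, POM, random states, sharp threshold}

{\bf PACS Index: 03.67.Hk, 02.10.Yn}
\end{abstract}

\section{Introduction}
When a message is carried by one of several nonorthogonal quantum
states, no measurement can read it with certainty. Minimum error
discrimination asks for the probability operator measure (POM) with
the largest success probability $p_{opt}$. The conditions for
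optimality are classical \cite{Helstrom}-\cite{Yuen}, but for many
states in high dimension their known solutions rely mostly on
symmetry. For the $N$ states of an orbit of an irreducible group in
dimension $d$, Holevo \cite{Holevo} found
\begin{equation}\label{old}
p_{opt}=\frac{d}{N}\,a_{max},
\end{equation}
where $a_{max}$ is the largest eigenvalue of the states. Orbits of
reducible groups have been treated in \cite{Eldar,Krovi,Zhou}.
Jafarizadeh, Sufiani and Mazhari \cite{JSM} considered the wider class
of similarity transformed states $\rho_i=U_i\rho U_i^{-1}$, where the
$U_i$ only generate a group, and arrived at (\ref{old}) in the
irreducible case. Their derivation requires the identity to lie in the
convex hull of certain operators. This does not follow from
irreducibility, and they did not determine when it holds. For a
nondegenerate $a_{max}$ the requirement says that the leading
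eigenvectors form a scalable frame. The probability of this event for
random vectors was studied in \cite{Chen}. General theorems on random
convex hulls imply that about $2d^2$ vectors are necessary
\cite{Wendel,Wagner} and that a larger multiple of $d^2$ is sufficient
\cite{Hayakawa}. For the success probability itself, lower bounds for
random pure states have been obtained from the square root measurement
\cite{Montanaro}.

In this paper we solve the problem of \cite{JSM} for generic, that is
Haar random, unitaries in large dimension. If $a_{max}$ has
multiplicity $r$, we show that (\ref{old}) holds with no error term
when $N\geq(2+\eps)d^2/r^2$, and fails when $N\leq(2-\eps)d^2/r^2$. In
the second range we find the formula (\ref{new}) which replaces it. To
our knowledge, the sufficiency of $(2+\eps)d^2/r^2$ states and the
formula (\ref{new}) are new even for pure states, and the necessity is
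new for $r>1$.

Our method is closest to recent work on a different semidefinite
program, the fitting of an ellipsoid to random points
\cite{BM}-\cite{Cerda}. Comparison with a Gaussian model was used there
by Bandeira and Maillard \cite{BM}. The device of conditioning on a
part of low rank and comparing only the remainder appears in
Misiakiewicz and Wen \cite{MW}, and trace norm lower bounds are used by
Koehler and Sohn \cite{KS} to reach exact feasibility. Those papers
treat scalar equations. Here the constraints are $r\times r$ matrix
inequalities, and $r$ may be almost as large as $d$, so that there may
be only polylogarithmically many independent constraints. The estimates
needed for this are proved in Section 2 and applied to MED in
Section 3.

\section{Minimum error discrimination and resolutions of the identity}
Let $\rho$ have eigenvalues
$a_{max}=a_1=\cdots=a_r>a_{r+1}\geq\cdots\geq a_d$, and let the states
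$\rho_i=U_i\rho U_i^{-1}$, $i=1,\ldots,N$, be equiprobable. Then
$p_{opt}$ is the maximum of $\frac1N\sum_i\Tr\rho_i\Pi_i$ over all POMs,
i.e., over $\Pi_i\geq0$ with $\sum_i\Pi_i=I$. Put
$\Delta_i=a_{max}I-\rho_i\geq0$ and let $P_i$ project onto its kernel.
Completeness gives
\begin{equation}\label{delta}
\delta:=d\,a_{max}-Np_{opt}=\min_{\{\Pi_i\}}\sum_{i=1}^N\Tr\Delta_i\Pi_i\geq0 .
\end{equation}
Thus (\ref{old}) holds if and only if some POM has $\Pi_i=P_i\Pi_iP_i$
for all $i$. If the columns of a $d\times r$ matrix $X_i$ span the
range of $P_i$, this known criterion \cite{Yuen,Elron} reads
\begin{equation}\label{res}
\sum_{i=1}^NX_iM_iX_i^\dagger=I\qquad\mbox{for some $r\times r$ matrices }M_i\geq0 .
\end{equation}
It can fail in the irreducible case. For instance, let $\rho$ be a pure
qubit state, $U_1=I$, and let $U_2,U_3$ be small rotations about
different axes. They generate an irreducible group, but $p_{opt}$ is
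close to $1/3$ while (\ref{old}) gives $2/3$.

From now on the $U_i$ are independent and Haar distributed. (A common
rotation makes $U_1=I$, as in \cite{JSM}, without changing $p_{opt}$.)
We may then take the $X_i$ to have independent complex Gaussian entries
with $\E|X_{jk}|^2=1$. Write
$$X=(X_1,\ldots,X_N),\qquad m=Nr,\qquad n=Nr^2,\qquad \alpha=\frac{Nr^2}{d^2}.$$
In the rest of this section $d\to\infty$, the ratio $\alpha$ stays
between two positive constants, and
\begin{equation}\label{omega}
\omega:=\Big(\frac{r\log^3d}{d}\Big)^{1/4}\longrightarrow0 .
\end{equation}
We abbreviate ``with probability tending to one'' by w.h.p. The letters
$c,C$ denote positive constants independent of $d$, and $\asymp$ means
equality up to such constants. The operator, trace and Hilbert-Schmidt
norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$, and
$\langle A,B\rangle=\Tr AB$.

We use three standard facts. First \cite{Vershynin}, w.h.p.
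\begin{equation}\label{wishart}
\|XX^\dagger-mI\|\leq C\sqrt{md},\qquad
\max_i\|X_i^\dagger X_i-dI\|\leq C\sqrt{dr\log d}.
\end{equation}
Second, for a standard complex Gaussian vector $y$ and a Hermitian $T$,
Bernstein's inequality \cite{Vershynin} gives
\begin{equation}\label{bern}
\Prob\{|y^\dagger Ty-\Tr T|>C(\|T\|_2\sqrt u+\|T\|u)\}\leq2e^{-u}.
\end{equation}
Third, a locally Lipschitz function $F(y)$ satisfies
$\E e^{t(F-\E F)}\leq\E e^{Ct^2|\nabla F|^2}$ \cite{Pisier}. Hence, if
$|\nabla F|^2\leq\mu^2\xi$ and $\Prob\{\xi>C(w+u)\}\leq2e^{-u}$ for all
$u\geq0$, Chernoff's bound gives
\begin{equation}\label{pis}
\Prob\{|F-\E F|>C\mu(\sqrt{wu}+u)\}\leq Ce^{-u}.
\end{equation}

\subsection{Comparison between the optimality condition and a Gaussian problem}
Condition (\ref{res}) is governed by the bilinear form
$\Tr(HXMX^\dagger)-\Tr H\,\Tr M$, where $H$ is a Hermitian $d\times d$
matrix and $M=\oplus_iM_i$. We need it with its arguments in both
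orders. So let $\cA$ be the space of Hermitian $q\times q$ block
diagonal matrices with blocks of size $\ell$, let $\cB$ be the space of
Hermitian $h\times h$ block diagonal matrices with blocks of size $b$,
and put
$$Z(A,B)=\Tr(BYAY^\dagger)-\Tr A\,\Tr B,\qquad A\in\cA,\ B\in\cB,$$
in either of the two settings
$$\begin{array}{lllll}
\mbox{(I)}& Y=X^\dagger,& (q,\ell)=(d,d),& (h,b)=(m,r),& (A,B)=(H,M);\\
\mbox{(II)}& Y=X,& (q,\ell)=(m,r),& (h,b)=(d,d),& (A,B)=(M,H).
\end{array}$$
In both of them $\dim\cA=q\ell\asymp n$, $\dim\cB=hb\asymp n$ and
$\ell/h\asymp b/q\asymp r/d$. Fix a constant $K$, put
$k=\lceil\sqrt{qb}\,\rceil$ and $\theta=\sqrt\omega$, and define
$$\cK_1=\{A\in\cA:\|A\|_2\leq1,\ \|A\|\leq\theta/\sqrt b\},\qquad
\cK_2=\{B\in\cB:\|B\|\leq K\sqrt b\}.$$
We call $L\in\cA$ a {\it head} for $A$ if
\begin{equation}\label{head}
LA=0,\qquad \mathrm{rank}\,L\leq k,\qquad \|L\|_1\leq\theta\sqrt q .
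\end{equation}

Let $\cC\subset\cK_1$ and $\cD\subset\cK_2$ be nonempty compact sets,
with continuous real functions $\chi$ on $\cC$ and $\psi$ on $\cD$.
Assume that $\cC$ and $\chi$ are invariant under conjugation by block
diagonal unitaries. Let $g\in\cA$ and $G\in\cB$ be independent standard
Gaussian vectors of these real Euclidean spaces. Let
$\beta=\beta(G)\in\cD$ be such that $\E\beta$ is a multiple of $I$ in
setting (I), and is zero in setting (II). Define
\begin{equation}\label{Gamma}
\Gamma=\E\min_{A\in\cC}\Big[\|A\|_2\langle G,\beta\rangle+\|\beta\|_2\langle g,A\rangle+\chi(A)+\psi(\beta)\Big].
\end{equation}
We show the following. {\it For every fixed $\eps>0$, w.h.p.
\begin{equation}\label{comp}
\max_{B\in\cD}\,[Z(L+A,B)+\psi(B)]+\chi(A)\geq\Gamma-\eps n
\end{equation}
holds simultaneously for all $A\in\cC$ and all heads $L$ for $A$.}

To see this, we first leave out the head and study
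$$\Phi=\min_{A\in\cC}\max_{B\in\cD}\,[Z(A,B)+\chi(A)+\psi(B)].$$
Our estimates on $\Phi$ will be uniform in $\cC,\cD,\chi,\psi$ and will
not use the invariance. Stacking the columns of $Y$ into a vector $y$,
we have
$$Z(A,B)=y^\dagger Ty-\Tr T,\qquad T=A^{\mathsf T}\otimes B,\qquad
\|T\|\leq K\theta,\quad\|T\|_2\leq C\sqrt n$$
on $\cK_1\times\cK_2$. The covariance of $Z$ is
$\Tr TT'=\langle A,A'\rangle\langle B,B'\rangle$. Let $\tilde Z$ be an
independent centered Gaussian bilinear form with this covariance, and
let $\tilde\Phi$ be the corresponding value of $\Phi$.

The sets $\cK_1,\cK_2$ are unit balls of norms on spaces of dimension
$O(n)$. In these norms, each of their subsets has an $\eta$-net with at
most $e^{C_\eta n}$ points. The supremum of the norm of a bilinear map
on $\cK_1\times\cK_2$ is at most twice its maximum over $1/4$-nets. So
(\ref{bern}), applied to $T$ and to $T^2$, and the Gaussian tail bound
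give
\begin{equation}\label{sups}
\E\sup|Z|+\E\sup|\tilde Z|\leq Cn,\qquad
\Prob\{\sup|Ty|^2>C(n+u)\}\leq2e^{-u}.
\end{equation}
Since $|\nabla\Phi|\leq2\sup|Ty|$, it follows from (\ref{pis}) that
\begin{equation}\label{conc}
\Prob\{|\Phi-\E\Phi|>\eps n\}\leq Ce^{-c_\eps n}.
\end{equation}

Next we compare the means. Partition $\cC$ and $\cD$ into cells,
labeled by $s$ and $t$, around the points of $\eta$-nets. Inside $Z$
and $\tilde Z$ replace each argument by the net point of its cell. By
(\ref{sups}) this changes $\E\Phi$ and $\E\tilde\Phi$ by at most
$C\eta n$. What remains is $\min_s\max_t(z_{st}+\chi_s+\psi_t)$, where
$z_{st}$ is the value of the form, $\chi_s$ is the infimum of $\chi$ on
cell $s$, and $\psi_t$ is the supremum of $\psi$ on cell $t$. This
differs by at most $C_\eta n/\lambda$ from
$$\Psi(z)=-\frac1\lambda\log\sum_s\Big(\sum_te^{\lambda(z_{st}+\chi_s+\psi_t)}\Big)^{-1}.$$
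With $i,j$ denoting pairs $(s,t)$, differentiation gives
$\sum_{i,j}|\partial_{ij}\Psi|\leq4\lambda$. We now interpolate as in
\cite{NPV}. Gaussian integration by parts gives
$\E[Z_i\,\phi(Z)]=\sum_j\E[y^\dagger T_{ij}y\;\partial_j\phi(Z)]$ for
smooth real $\phi$ with bounded gradient, where
$T_{ij}=(T_iT_j+T_jT_i)/2$. Therefore
$$\frac{d}{du}\,\E\Psi(\sqrt u\,Z+\sqrt{1-u}\,\tilde Z)
=\frac12\sum_{i,j}\E\big[\partial_{ij}\Psi\cdot(y^\dagger T_{ij}y-\Tr T_{ij})\big].$$
Here $\|T_{ij}\|_2\leq C\theta\sqrt n$ and $\|T_{ij}\|\leq C\theta^2$,
so (\ref{bern}) gives
$\E\max_{i,j}|y^\dagger T_{ij}y-\Tr T_{ij}|\leq C_\eta\theta n$.
Altogether
$|\E\Phi-\E\tilde\Phi|\leq(C\eta+C_\eta/\lambda+C_\eta\lambda\theta)n$.
Choosing $\eta$ small, then $\lambda$ large, and using $\theta\to0$, we
obtain
\begin{equation}\label{means}
\E\Phi=\E\tilde\Phi+o(n).
\end{equation}

Gordon's inequality \cite{Gordon,TOH} states that, for an independent
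standard normal variable $\zeta$,
$$\E\min_A\max_B\big[\tilde Z+\zeta\|A\|_2\|B\|_2+\chi+\psi\big]\geq
\E\min_A\max_B\big[\|A\|_2\langle G,B\rangle+\|B\|_2\langle g,A\rangle+\chi+\psi\big].$$
The term with $\zeta$ contributes $O(\sqrt n)$. Choosing $B=\beta(G)$
on the right and using (\ref{means}), we get $\E\Phi\geq\Gamma-o(n)$.

Finally we restore the head. Fix $L$, with support projector $P$. If
$PA=0$, then $Z(A,B)$ depends only on $Y(I-P)$, while $Z(L,B)$ depends
only on the independent matrix $YP$. Condition on $YP$ and apply the
above with $\cC$ replaced by $\{A\in\cC:PA=0\}$ and $\psi$ replaced by
$\psi+Z(L,\cdot)$. Shrinking $\cC$ can only increase (\ref{Gamma}). So,
outside an event of probability $Ce^{-c_\eps n}$, the left side of
(\ref{comp}) is at least $\Gamma+Z(L,\E\beta)-\eps n/2$ for this $L$ and
all such $A$. The middle term vanishes in setting (II). In setting (I),
on the event (\ref{wishart}), it satisfies
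$$|Z(L,\E\beta)|\leq K\sqrt r\,|\Tr L(XX^\dagger-mI)|\leq C\sqrt r\,\theta\sqrt d\sqrt{md}=o(n).$$
A pair $(P,L)$ is specified by at most $k$ eigenvalues and $k$ unit
vectors, each lying in a single block. Hence these pairs have a
$d^{-10}$-net in operator norm with $e^{Ck\ell\log d}$ elements. Since
$k\ell\log d\asymp n\sqrt{r/d}\,\log d=o(n)$, the bound holds w.h.p.\ on
the whole net. If $(P',L')$ is the net point near $(P,L)$, the unitary
polar factor $V$ of $P'P+(I-P')(I-P)$ is block diagonal, with
$VPV^\dagger=P'$ and $\|V-I\|\leq Cd^{-10}$. Replace $(L,A)$ by
$(L',VAV^\dagger)$. This preserves $\cC$ and $\chi$, and it changes $Z$
by $o(1)$, because $|Z(A,B)|\leq Cd^5\|A\|$ for $B\in\cK_2$ on the event
(\ref{wishart}). This proves (\ref{comp}).

\subsection{The weight of the largest eigenvalues}
In order to use (\ref{comp}) for an exact equality such as (\ref{res}),
we must know that the relevant matrices are not dominated by a few
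eigenvalues. Let $\mathcal P$ delete the entries outside the blocks of
$\cB$, and put
$$f(A)=\max_{B\in\cB,\ \|B\|\leq1}Z(A,B)=\|\mathcal P(YAY^\dagger)-(\Tr A)I\|_1,
\qquad\Theta=\sqrt{h\ell\log d}.$$
We show the following. {\it W.h.p., every $A\in\cA$, with eigenvalues
ordered as $|\lambda_1|\geq|\lambda_2|\geq\cdots$, satisfies}
\begin{equation}\label{spread}
|\lambda_j|\,h\min(j,\sqrt{jb})\leq C\big(f(A)+\Theta\|A\|_1\big),\qquad j=1,\ldots,q .
\end{equation}

Let $\|A\|_1=1$ and $A=\sum_l\lambda_lv_lv_l^\dagger$, with orthonormal
$v_l$ each lying in a single block. For $s=0,1,\ldots$ let $A_s$ be the
sum of the terms with $l<2^s$, and put $D_s=A_{s+1}-A_s$ and
$\mu_s=|\lambda_{2^s}|$. Monotonicity of the $|\lambda_l|$ gives
$\sum_s2^s\mu_s\leq2$.

For fixed $A$, the $y_l=Yv_l$ are independent standard Gaussian
vectors, and $f(A)=\|\sum_l\lambda_l\xi_l\|_1$ with centered
$\xi_l=\mathcal P(y_ly_l^\dagger)-I$. Condition on the $y_l$ with
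$l<2^s$. The conditional mean of $f(A_{s+1})$ is at least $f(A_s)$, by
Jensen's inequality. It is also at least $\frac12\E f(D_s)$, because
$\E\|\xi\|_1\leq\E\|\xi-\xi'\|_1\leq2\E\|Q+\xi\|_1$ for a centered
$\xi$, an independent copy $\xi'$ and a fixed $Q$. The squared gradient
in the remaining $y_l$ is at most
$4\mu_s^2\sum_{2^s\leq l<2^{s+1}}|y_l|^2$. We apply (\ref{pis}) with
$w=2^sh$ and $u=C_12^s\ell\log d\leq w$. With probability at least
$1-Ce^{-u}$ it gives
\begin{equation}\label{step}
f(A_{s+1})\geq\max\{f(A_s),\ \tfrac12\E f(D_s)\}-C2^s\mu_s\Theta .
\end{equation}
This inequality involves only the data $(\lambda_l,v_l)_{l<2^{s+1}}$,
which have a $d^{-10}$-net with $e^{C2^s\ell\log d}$ elements. For $C_1$
large, it holds w.h.p.\ for all $s$ and all net points. On the event
(\ref{wishart}), both $f$ and $\E f$ are $Cd^2$-Lipschitz in the trace
norm. Hence (\ref{step}) holds for all $A$ and $s$ with an additional
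error $1/d$, where $\E f(D_s)$ always means the expectation with $D_s$
held fixed. Adding up the errors we find
\begin{equation}\label{tele}
f(A)\geq\tfrac12\E f(D_s)-C\Theta\qquad\mbox{for every }s .
\end{equation}

Given $j$, choose $s$ with $2^{s+1}-1\leq j<2^{s+2}-1$. Then $D_s$ has
$j'=2^s\geq j/4$ terms, each with $|\lambda_l|\geq|\lambda_j|$.
Symmetrization with random signs $\sigma_l$ and the contraction
principle \cite{Vershynin} give
$$\E f(D_s)\geq\frac{|\lambda_j|}2\,\frac hb\,\E\|\Xi\|_1,\qquad
\Xi=\sum_{l=1}^{j'}\sigma_l(z_lz_l^\dagger-I_b),$$
with independent standard Gaussian $z_l\in\mathbb C^b$. From
$\E(zz^\dagger-I)^2=bI$ and $\E\Tr(zz^\dagger-I)^4\leq Cb^4$ we get
$\E\Tr\Xi^2=j'b^2$ and $\E\Tr\Xi^4\leq C(j'b^4+j'^2b^3)$. By H\"older's
inequality,
$$\E\|\Xi\|_1\geq(\E\Tr\Xi^2)^{3/2}(\E\Tr\Xi^4)^{-1/2}\geq c\,b\min(j',\sqrt{j'b}).$$
Together with (\ref{tele}) this proves (\ref{spread}).

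We will use (\ref{spread}) as follows. Suppose that $Q\in\cA$ is nonzero
and
\begin{equation}\label{small}
f(Q)\leq K_1\Theta\|Q\|_1
\end{equation}
for a fixed constant $K_1$. Write $Q=L+A$, where $L$ carries the $k$
eigenvalues of largest modulus. Summing (\ref{spread}) over $j\leq k$
and using $\ell/h\asymp r/d$ and $k/b\asymp\sqrt{d/r}$ gives
\begin{equation}\label{light}
\|L\|_1\leq C\sqrt{\frac{\ell\log d}{h}}\Big(\log d+\sqrt{\frac kb}\Big)\|Q\|_1\leq C\omega\|Q\|_1 .
\end{equation}
In particular $A\neq0$, and we can rescale $Q$ so that $\|A\|_2=1$.
Then $\|Q\|_1\leq2\|A\|_1\leq2\sqrt q$. For large $d$ it follows that
$\|L\|_1\leq\theta\sqrt q$ and $\|A\|\leq\|L\|_1/k\leq\theta/\sqrt b$.
Thus {\it every nonzero $Q$ satisfying (\ref{small}) is a positive
multiple of $L+A$, where $A\in\cK_1$, $\|A\|_2=1$ and $L$ is a head for
$A$.}

\section{Minimum error discrimination (MED) between generic similarity transformed quantum states}
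Let $G_r$ be a standard Gaussian Hermitian $r\times r$ matrix, so that
$\E\Tr G_r^2=r^2$, and let $x$ be a uniformly chosen eigenvalue of
$G_r/\sqrt r$. The law of $x$ is symmetric, with $\E x^2=1$ and
$\E x^4=2+r^{-2}\leq3$. It is the normal law for $r=1$ and tends to the
semicircle law as $r\to\infty$. For $0<\alpha<2$ define $\kappa>0$ by
\begin{equation}\label{kappa}
\alpha\,\E(\kappa+x)_+^2=1 ,
\end{equation}
where $t_+=\max(t,0)$. Since $\E x_+^2=1/2$, the solution exists and is
unique. The triangle and Jensen inequalities give
$\alpha^{-1/2}-2^{-1/2}\leq\kappa\leq\alpha^{-1/2}$. Also let $\gamma$ be
the harmonic mean of the gaps of $\rho$,
$$\frac1\gamma=\frac1{d-r}\sum_{j=r+1}^d\frac1{a_{max}-a_j}.$$
Our main result is the following.

\medskip\noindent{\bf Theorem.} {\it Fix $\eps_0>0$ and $\Lambda\geq1$.
For each $d$ let $\rho$ be a state on $\mathbb C^d$ whose largest
eigenvalue has multiplicity $r=o(d/\log^3d)$. Let $U_1,\ldots,U_N$ be
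independent Haar unitaries and $\alpha=Nr^2/d^2$. As $d\to\infty$:

{\rm(A)} If $\alpha\geq2+\eps_0$, then w.h.p.\ $p_{opt}=d\,a_{max}/N$.

{\rm(B)} If $\alpha\leq2-\eps_0$, then w.h.p.\ $p_{opt}<d\,a_{max}/N$.
If in addition $\alpha\geq\eps_0$ and
$a_{max}-a_d\leq\Lambda(a_{max}-a_{r+1})$, then
\begin{equation}\label{new}
p_{opt}=\frac1N\Big[d\,a_{max}-(1+o(1))\,\frac{r\gamma\kappa^2}{4}\Big],
\end{equation}
where $o(1)$ tends to zero in probability.}\medskip

A solution of (\ref{res}) for some of the states extends to all of them
by adding zeros. So by discarding or adding states we may assume in all
the assertions that $\alpha$ lies between two positive constants, as in
Section 2. Below, $[G]_K$ denotes the matrix obtained from $G$ by
replacing each eigenvalue $t$ by $\min(t_+,K\sqrt r)$. Note that
$\langle G,[G]_K\rangle\geq\|[G]_K\|_2^2$.\\\\
\textbf{A. The case above the threshold}\\
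Suppose that (\ref{res}) has no solution. The matrices
$\sum_iX_iM_iX_i^\dagger$ with $M_i\geq0$ form a convex cone, which is
closed because the $X_i$ have rank $r$. By separation there is a
Hermitian $H$ with $\Tr H<0$ and $X_i^\dagger HX_i\geq0$ for all $i$.
After adding a positive multiple of $I$ we have
\begin{equation}\label{sep}
\Tr H=0,\qquad X_i^\dagger HX_i>0,\qquad i=1,\ldots,N .
\end{equation}
We work in setting (I). By (\ref{sep}) and (\ref{wishart}),
$$f(-H)=\sum_i\Tr X_i^\dagger HX_i=\Tr H(XX^\dagger-mI)\leq C\sqrt{md}\,\|H\|_1 .$$
So $-H$ satisfies (\ref{small}). After rescaling, $-H=L+A$, where $A$
belongs to $\cC=\{A\in\cK_1:\|A\|_2=1\}$ and $L$ is a head for $A$.

Now take $\cD=\{M:0\leq M\leq K\sqrt r\,I\}$, $\chi=\psi=0$ and
$\beta=[G]_K$. Then
$$v:=\E\|\beta\|_2^2=n\,\E\min(x_+,K)^2\geq n\Big(\frac12-\frac3{K^2}\Big).$$
Since $n\geq(2+\eps_0)d^2$, we can fix $K$ so that
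$v\geq(1+\eps_0/4)d^2$. Using $\E\|g\|_2\leq d$ we get
$\Gamma\geq v-d\sqrt v\geq cn$. Hence (\ref{comp}) gives
$\max_{M\in\cD}Z(-H,M)>0$. But (\ref{sep}) says that $Z(-H,M)\leq0$ for
every $M\geq0$. This is a contradiction on an event of probability
tending to one. So w.h.p.\ (\ref{res}) has a solution, and
$\Pi_i=X_iM_iX_i^\dagger$ is an optimal POM attaining (\ref{old}).\\\\
\textbf{B. The case below the threshold}\\
Here $\kappa$ lies between two positive constants. Fix $\eps>0$ smaller
than the lower of these constants. We first construct an operator which
obstructs (\ref{res}), then an approximate solution of (\ref{res}) of
matching accuracy, and finally we derive (\ref{new}) from the two.

\medskip\noindent{\it The obstruction.} Let
$\cH=\{H=H^\dagger:\Tr H=0,\ \|H\|_2\leq1,\ \|H\|\leq4/\sqrt d\}$. We
claim that w.h.p.\ there is $H_0\in\cH$ with
\begin{equation}\label{margin}
X_i^\dagger H_0X_i\geq(\kappa-\eps)\sqrt r\,I,\qquad i=1,\ldots,N .
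\end{equation}
We work in setting (II). By the minimax theorem it suffices to show that
\begin{equation}\label{each}
\max_{H\in\cH}Z(M,H)\geq(\kappa-\eps)\sqrt r\,\Tr M\qquad\mbox{for all nonzero }M=\oplus_iM_i\geq0 .
\end{equation}
Suppose first that $M$ violates (\ref{small}). Then some $B$ with
$\|B\|\leq1$ has $Z(M,B)>K_1\sqrt{dr\log d}\,\Tr M$. By (\ref{wishart}),
$|Z(M,I)|\leq C\sqrt{dr\log d}\,\Tr M$. Take $K_1=C+1$. The traceless
part of $B/\sqrt d$ lies in $\cH$ and gives
$Z\geq\sqrt{r\log d}\,\Tr M$, which implies (\ref{each}) for large $d$.

For the other $M$ we apply (\ref{comp}) with $\kappa'=\kappa-\eps/2$,
$K=4$ and
$$\cC=\{A\in\cK_1:A\geq0,\ \|A\|_2=1\},\quad\cD=d\,\cH,\quad
\chi(A)=-\kappa'\sqrt r\,d\,\Tr A,\quad\psi=0 .$$
Let $G_0$ be the traceless part of $G$. Put $\beta=d\,G_0/\|G_0\|_2$
when this belongs to $\cD$, and $\beta=0$ otherwise. Then $\E\beta=0$ by
symmetry. The first alternative holds w.h.p., since
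$\|G_0\|/\sqrt d\to2$ and $\|G_0\|_2/d\to1$ in probability. In that
alternative, $A\geq0$ shows that the bracket in (\ref{Gamma}) is at least
$$d\,\|G_0\|_2-d\,\|(\kappa'\sqrt r\,I-g)_+\|_2 ,$$
and in the other one it is at least $-Cn$. The derivative of
$\E(t+x)_+^2$ is at least $2t$, so (\ref{kappa}) gives
$$\E\|(\kappa'\sqrt r\,I-g)_+\|_2^2=n\,\E(\kappa'+x)_+^2\leq(1-c_\eps)d^2 .$$
Therefore $\Gamma\geq c_\eps n$. If $M\geq0$ satisfies (\ref{small}), then
after rescaling $M=L+A$ with $A\in\cC$ and a head $L$. Now (\ref{comp})
and (\ref{light}) give
$$\max_{H\in\cH}Z(M,H)\geq\kappa'\sqrt r\,\Tr A\geq(1-C\omega)\kappa'\sqrt r\,\Tr M .$$
This proves (\ref{each}) and hence (\ref{margin}).

If (\ref{res}) had a solution, multiplying it by $H_0$ and taking the
trace would give $\Tr H_0>0$, which is false. So $\delta>0$, and the
first assertion of (B) is proved.

\medskip\noindent{\it The approximate resolution of the identity.} We
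claim that w.h.p.\ there is $M=\oplus_iM_i\geq0$ with
\begin{equation}\label{approx}
\Tr M=1,\qquad\|M\|\leq\frac{C_\eps}{m},\qquad\|XMX^\dagger-I\|_2\leq(\kappa+\eps)\sqrt r .
\end{equation}
We return to setting (I). If $\|H\|_2\leq1$ and $L$ carries its $k$
eigenvalues of largest modulus, then $\|L\|_1\leq\sqrt k\leq\theta\sqrt d$
and $\|H-L\|\leq1/\sqrt k\leq\theta/\sqrt r$. So $H-L\in\cK_1$ and $L$ is
a head for it. Take
$$\cC=\cK_1,\quad\cD=\{M:0\leq M\leq K\sqrt r\,I\},\quad\chi=0,\quad
\psi(M)=(\kappa+\eps)\sqrt r\,\Tr M,$$
and $\beta=[G+\kappa\sqrt r\,I]_K$. Since
$\langle G,\beta\rangle\geq\|\beta\|_2^2-\kappa\sqrt r\,\Tr\beta$ and
$\|A\|_2\leq1$, the bracket in (\ref{Gamma}) is at least
$$\eps\sqrt r\,\Tr\beta-\|\beta\|_2\,\big|\,\|g\|_2-\|\beta\|_2\big| .$$
By (\ref{kappa}) and $\E x^4\leq3$, we have
$d^2-Cn/K^2\leq\E\|\beta\|_2^2\leq d^2=\E\|g\|_2^2$ and
$\sqrt r\,\E\Tr\beta\geq n(\kappa-C/K)$, with $C$ independent of $K$.
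Both norms are $1$-Lipschitz functions of Gaussian vectors, so their
variances are at most one. Hence
$$\Gamma\geq\eps n(\kappa-C/K)-Cn/K^2-Cd\geq\eps\kappa n/2$$
for a large fixed $K$ and large $d$. Apply (\ref{comp}), and then
exchange the minimum over $\|H\|_2\leq1$ with the maximum over $\cD$.
We obtain $M\in\cD$ with
$$(\kappa+\eps)\sqrt r\,\Tr M-\|XMX^\dagger-(\Tr M)I\|_2\geq\eps\kappa n/4 .$$
In particular $\Tr M\geq c_\eps n/\sqrt r$. Dividing $M$ by its trace
gives (\ref{approx}).

\medskip\noindent{\it The remaining eigenvectors.} Now assume the gap
condition. Both $\delta$ and $\gamma$ scale linearly with the
$\Delta_i$, so we rescale these to have $\gamma=1$. Their nonzero
eigenvalues then lie in $[1/\Lambda,\Lambda]$. With $\Delta_i^+$ the
inverse of $\Delta_i$ on its support, write
$$R_i=\Delta_i^++P_i=I+J_i .$$
The operator $J_i$ is traceless, is supported on the range of $I-P_i$,
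and has $\|J_i\|\leq\Lambda$. We condition on an $X$ for which
(\ref{wishart}), (\ref{margin}) and (\ref{approx}) hold, and fix $H_0$
and $M$. The $J_i$ are then independent, and the law of each is
invariant under the unitary group of the range of $I-P_i$. That group
acts irreducibly on the traceless operators, so Schur's lemma gives
$\E J_i=0$ and $\E|u^\dagger J_iv|^2\leq C/d$ for unit vectors $u,v$.
Consequently
\begin{equation}\label{schur}
\E\,J_iQJ_i\leq\frac Cd\,(\Tr Q)\,I\qquad\mbox{for fixed }Q\geq0 .
\end{equation}
Concentration on the sphere \cite{Vershynin} gives
$\Prob\{|v^\dagger J_iv|>\eta\}\leq2e^{-c\eta^2d}$ for each unit vector
$v$. The range of $H_0P_i$ has dimension at most $r$, so its unit
sphere has a $1/4$-net with $9^{2r}$ points. As $r+\log N=o(d)$, a union
bound shows that w.h.p.\ $\max_i\|P_iH_0J_iH_0P_i\|=o(1/d)$.

Put $H=\frac12\kappa\sqrt r\,H_0$, so that $\Tr H^2\leq\kappa^2r/4$ and
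$\|H\|^2\leq Cr/d=o(1)$. Let $S_i=P_iS_iP_i\geq0$ be any operators whose
sum $S$ satisfies $\|S-I\|_1=o(d)$. On the event just described,
\begin{equation}\label{cost}
\sum_i\Tr H\Delta_i^+HS_i\leq\Tr H^2S+\sum_i\Tr HJ_iHS_i\leq\frac{\kappa^2r}4+o(r).
\end{equation}

\medskip\noindent{\it The lower bound on $\delta$.} We may assume
$\delta\leq\kappa^2r$. Write an optimal POM as $\Pi_i=W_iW_i^\dagger$, and
put $W_i'=P_iW_i$, $W_i''=(I-P_i)W_i$ and $S_i=W_i'W_i'^\dagger$. By
(\ref{delta}), $\sum_i\|W_i''\|_2^2\leq\Lambda\delta=O(r)$. The
Cauchy-Schwarz inequality then gives
$\|S-I\|_1\leq2\sqrt{d\Lambda\delta}=o(d)$. Since $\Tr H=0$, we have
$\delta=\sum_i\Tr W_i^\dagger(\Delta_i+H)W_i$, that is
$$\delta=\Tr HS+\sum_i\Big[2\,\mathrm{Re}\,\Tr W_i''^\dagger HW_i'+\Tr W_i''^\dagger\Delta_iW_i''\Big]
+\sum_i\Tr W_i''^\dagger HW_i'' .$$
The last sum is $o(r)$. By completing the square, the $i$-th bracket is
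at least $-\Tr H\Delta_i^+HS_i$. By (\ref{margin}),
$\Tr H_0S_i\geq(\kappa-\eps)\sqrt r\,\Tr S_i/\|X_i\|^2$, and both
$\max_i\|X_i\|^2$ and $\Tr S$ equal $(1+o(1))d$. With (\ref{cost}) we
conclude that
\begin{equation}\label{lower}
\delta\geq\frac{\kappa(\kappa-\eps)r}2-\frac{\kappa^2r}4-o(r)=\frac{(\kappa^2-2\kappa\eps)\,r}4-o(r).
\end{equation}

\medskip\noindent{\it The measurement.} Now let $S_i=X_iM_iX_i^\dagger$
with $M$ from (\ref{approx}), and write $S=\sum_iS_i=I+E$. By
(\ref{wishart}) and (\ref{approx}) we have $\|S\|\leq C_\eps$,
$\max_i\|S_i\|\leq C_\eps d/m=o(1)$ and
$\|E\|_1\leq\sqrt d\,\|E\|_2=o(d)$. By (\ref{margin}),
$\Tr H_0E\geq(\kappa-\eps)\sqrt r$, and so
\begin{equation}\label{close}
\|E-2H\|_2^2\leq\big[(\kappa+\eps)^2-2\kappa(\kappa-\eps)+\kappa^2\big]r=(4\kappa\eps+\eps^2)r .
\end{equation}
We cancel the error $E$ by tilting each element out of its leading
eigenspace. Define
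\begin{equation}\label{tilt}
F_i=(I-R_iH)X_iM_i^{1/2},\qquad\tilde S=\sum_iF_iF_i^\dagger .
\end{equation}
With $Q_i=HS_iH$, expansion gives
$$\tilde S-I=(E-2H)-(HE+EH)-\sum_i(J_iHS_i+S_iHJ_i)+\sum_iR_iQ_iR_i .$$
We check that the last three terms have Hilbert-Schmidt norm
$o(\sqrt r)$ in probability. For the first of them this follows from
$\|H\|=o(1)$. For the second, independence and $\E J_i=0$ give
$$\E\Big\|\sum_iJ_iHS_i\Big\|_2^2\leq\Lambda^2\max_i\|S_i\|\;\Tr H^2S=o(r).$$
For the third, we have
$0\leq\sum_iR_iQ_iR_i\leq2HSH+2\sum_iJ_iQ_iJ_i$ and
$\|HSH\|_2=o(\sqrt r)$. Also $\sum_i\Tr Q_i=O(r)$ and
$\max_i\|Q_i\|=o(1)$, so independence and (\ref{schur}) give
$$\E\Big\|\sum_iJ_iQ_iJ_i\Big\|_2^2\leq\Big\|\sum_i\E J_iQ_iJ_i\Big\|_2^2+\Lambda^4\sum_i\|Q_i\|_2^2
=O(r^2/d)+o(r)=o(r).$$
Together with (\ref{close}), this shows that w.h.p.\
$\|\tilde S-I\|_2\leq C\sqrt{\eps r}$, with $C$ independent of $\eps$.

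Since $m\geq d$, the matrix $F=(F_1,\ldots,F_N)$ has a polar
decomposition $F=\tilde S^{1/2}W$, where $W=(W_1,\ldots,W_N)$ satisfies
$WW^\dagger=I$. Then $\Pi_i=W_iW_i^\dagger$ is a POM, and
$\|W-F\|_2=\|\tilde S^{1/2}-I\|_2\leq\|\tilde S-I\|_2$. Because
$\Delta_iX_i=0$, we have
$\|\Delta_i^{1/2}F_i\|_2^2=\Tr H\Delta_i^+HS_i$. So (\ref{delta}), the
triangle inequality and (\ref{cost}) give
\begin{equation}\label{upper}
\sqrt\delta\leq\Big(\sum_i\|\Delta_i^{1/2}W_i\|_2^2\Big)^{1/2}
\leq\Big(\frac{\kappa^2r}4+o(r)\Big)^{1/2}+C\sqrt{\Lambda\eps r}.
\end{equation}
As $\eps$ is arbitrary, (\ref{lower}) and (\ref{upper}) prove
(\ref{new}). This completes the proof of the Theorem.\\\\
\textbf{MED between pure or depolarized states, and other special cases}\\
Let $\rho=(1-\eta)|\phi\rangle\langle\phi|+\eta I/d$ with $0\leq\eta<1$.
Here $r=1$, $\gamma=1-\eta$ and $\Lambda=1$. If $N/d^2\to\alpha>2$, then
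w.h.p.\ $p_{opt}=[\eta+(1-\eta)d]/N$ exactly. If
$N/d^2\to\alpha\in(0,2)$, then
$$p_{opt}=\frac1N\Big[\eta+(1-\eta)\Big(d-\frac{\kappa^2}4+o(1)\Big)\Big],\qquad
\int_{-\kappa}^\infty(\kappa+t)^2\,\frac{e^{-t^2/2}}{\sqrt{2\pi}}\,dt=\frac1\alpha .$$
Thus $Np_{opt}$, a quantity of order $d$, is determined up to $o(1)$.
The equation for $\kappa$ is the one found by Gardner \cite{Gardner} for
the largest margin of the spherical perceptron.

For $r=1$, our statements about (\ref{res}) say that $N$ uniformly
random unit vectors in $\mathbb C^d$ form a scalable frame w.h.p.\ if
$N\geq(2+\eps_0)d^2$, and w.h.p.\ do not if $N\leq(2-\eps_0)d^2$.
Applying this to a single leading eigenvector of $\rho$ shows that
$N\geq(2+\eps_0)d^2$ suffices for (\ref{old}) for every $\rho$, whatever
the multiplicity of $a_{max}$.

Finally, let $\rho$ have a kernel of dimension $r$, with
$1\leq r=o(d/\log^3d)$, and let $X_i$ span the kernel of $\rho_i$. Then
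(\ref{res}) expresses the existence of a POM with $\Tr\rho_i\Pi_i=0$ for
all $i$. So perfect exclusion of generic similarity transformed states
has the same sharp threshold $N=2d^2/r^2$.\\\\
\textbf{Conclusion}\\
MED between similarity transformed states was solved for Haar random
transformations in large dimension. The formula $p_{opt}=d\,a_{max}/N$
was shown to hold exactly, without any symmetry of the ensemble, above
the sharp threshold $N=2d^2/r^2$, and to fail below it. Under a gap
condition, the loss below the threshold was found to be asymptotic to
$r\gamma\kappa^2/4N$, so that the lower eigenvalues of the states enter
only through the harmonic mean of the gaps. A measurement attaining this
value was constructed. The width of the critical window, multiplicities
$r$ proportional to $d$, and transformations drawn from a reducible
group were not treated.

\end{document}
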